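\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\vr}{{\varrho}}
\newcommand{\sig}{{\sigma}}
\newcommand{\al}{{\alpha}}
\newcommand{\be}{{\beta}}
\newcommand{\ka}{{\kappa}}
\newcommand{\la}{{\lambda}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Nonconventional averaging without martingales]{Gaussian fluctuations in
nonconventional averaging without martingales}
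\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short self-contained proof of Kifer's theorem that the slow motion
$\dot X^\ve(t)=\ve B(X^\ve(t),\xi(q_1(t)),\dots,\xi(q_\ell(t)))$, driven by a
mixing process $\xi$, has asymptotically Gaussian deviations from the averaged
motion. In place of martingale approximations we use one second order identity,
which yields both tightness and normality. Discrete and continuous time are
treated together, under somewhat weaker mixing assumptions than the original
ones. Two points in the original formulation are corrected.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Ergodic averages in which one system is observed simultaneously at several times
$q_1(n),\dots,q_\ell(n)$ are called nonconventional, after \cite{Fu}. Central
limit theorems for them were obtained by Kifer \cite{Ki1} and, in functional
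form, by Kifer and Varadhan \cite{KV}. In \cite{Ki2} Kifer passed from sums to
slow motions given by
\begin{equation}\label{cont}
\frac{dX^\ve(t)}{dt}=\ve B\big(X^\ve(t),\xi(q_1(t)),\dots,\xi(q_\ell(t))\big)
\end{equation}
or, in discrete time, by
\begin{equation}\label{disc}
X^\ve(n+1)=X^\ve(n)+\ve B\big(X^\ve(n),\xi(q_1(n)),\dots,\xi(q_\ell(n))\big),
\end{equation}
where the first $k$ functions $q_i$ are linear and the others grow faster. He
showed that on time intervals of order $1/\ve$ the deviation of $X^\ve$ from the
averaged motion, divided by $\sqrt\ve$, is asymptotically Gaussian. For $\ell=1$
this goes back to Khasminskii \cite{Kh}.

The proof in \cite{Ki2}, the only one we know, adapts the machinery of \cite{KV}.
It uses a quantitative Kolmogorov continuity theorem for random fields, a dyadic
series of adapted approximations, a martingale approximation for each of them and
a limit theorem for martingale arrays. A block argument from \cite{Kh} is added
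for the covariances. Hafouta \cite{Ha1,Ha2} later treated nonconventional sums by
Stein's method. Those papers concern discrete time and two parameter families of
$\sig$-algebras, whereas the hypotheses of \cite{Ki2} involve only a filtration.

Our proof needs none of these tools. If $U$ is bounded, $S(t)=\int_0^tU(u)du$ and
$f\in C^2$, then two applications of the fundamental theorem of calculus give
\begin{equation}\label{id}
f(S(t))=f(0)+f'(0)S(t)+\int_0^t\!\int_0^{t-v}U(v+w)U(v)f''(S(v))\,dw\,dv.
\end{equation}
When $U$ is weakly dependent and $f''$ is Lipschitz, the expectation of the
integrand is dominated by an integrable function of $w$. The choice $f(y)=|y|^3$
then gives tightness. The choice $f(y)=e^{\ii\sqrt\ve y}$, $\ii=\sqrt{-1}$, gives a
linear integral equation for the characteristic function. Because of the
domination it is enough to examine one $w$ at a time, and there a qualitative
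mixing statement suffices. Beyond elementary facts we use only Kolmogorov's
tightness criterion.

Several ideas are borrowed. The decomposition \eqref{Bi} of $B$, and the ordering
of the terms by the largest time they involve, are from \cite{KV}. The comparison
with the linearized equation in Section \ref{sec6} is from \cite{Kh}, as in
\cite{Ki2}. Identity \eqref{id} is a continuous form of the telescoping sums used
for central limit theorems by Dedecker and Rio \cite{DR}, and for moment
inequalities by Rio \cite{Ri} and by Dedecker and Doukhan \cite{DD}. Mixingales are
due to McLeish \cite{ML} and their $L^1$ version to Andrews \cite{An}. General
criteria of the same kind as Proposition \ref{clt}, proved with martingales, can be
found in \cite{MPU}. Inequality \eqref{sob} is the usual Sobolev--Morrey averaging
over a ball.

Section \ref{sec2} contains the statement and Sections \ref{sec3}--\ref{sec6} the
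proof. At the end we show by examples that the covariance formula and the moment
condition of \cite{Ki2} cannot be taken literally. Our references to \cite{Ki2} are
to the preprint of September 2011.

\section{Preliminaries and main results}\label{sec2}

Let $\xi(t)$, where $t\geq0$ or $t=0,1,\dots$, be a measurable $\bbR^\wp$-valued
process on a probability space $(\Omega,\cF,Pr)$ with a filtration
$\cF_0\subset\cF_1\subset\cdots$. For real $t\geq0$ we write $\cF_t=\cF_{[t]}$.
Expectations $E$ and norms $\|\cdot\|_p$ refer to $Pr$. There is also a second
probability $P$, under which $\xi(t)$ has a law $\mu$ and $(\xi(t),\xi(t+w))$ has a
law $\mu_w$, neither depending on $t$; here $w$ may have either sign.

Fix $\ka\in(0,1]$, and let $|g|_\ka$ be the sum of the supremum norm and the
$\ka$-H\"older constant of $g$. Define
\begin{align*}
\eta_s(n)&=\sup_{t\geq0}\,\sup_{|g|_\ka\leq1}\Big\|E\big(g(\xi(t+n),\xi(t+n+s))
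\,|\,\cF_t\big)-\int g\,d\mu_s\Big\|_p,\qquad \eta=\eta_0,\\
\zeta(n)&=\sup_{t\geq0}\|\xi(t)-E(\xi(t)|\cF_{t+n})\|_1 .
\end{align*}

\begin{assumption}\label{ass}
We have $\int|y|^2d\mu(y)<\infty$. With $\vr=(\ell-1)\wp$, there is $p\geq2$ such
that $p\ka>\vr$,
\begin{equation}\label{sum}
\sum_{n\geq1}n\big(\eta^{1-\frac{\vr}{p\ka}}(n)+\zeta^\ka(n)\big)<\infty
\quad\mbox{and}\quad\lim_{n\to\infty}\eta_s(n)=0\ \mbox{ for every }s\geq0.
\end{equation}
\end{assumption}

The function $B:\bbR^d\times(\bbR^\wp)^\ell\to\bbR^d$ is assumed to satisfy
\begin{equation}\label{B}
|B|,\ |\nabla_xB|,\ |\nabla^2_xB|\leq K,\qquad
|B(x,y)-B(x,y')|\leq K|y-y'|^\ka.
\end{equation}
The functions $0\leq q_1\leq\dots\leq q_\ell$ are nondecreasing. For some
$1\leq k\leq\ell$ and $0<\al_1<\dots<\al_k$ we have $q_i(t)=\al_it$ when $i\leq k$,
while for $i>k$ and every $\gam>0$,
\begin{gather}
\lim_{t\to\infty}\big(q_i(t+\gam)-q_i(t)\big)=\infty,\label{q1}\\
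\lim_{t\to\infty}\big(q_i(\gam t)-q_{i-1}(t)\big)=\infty.\label{q2}
\end{gather}
In discrete time the $q_i$ map integers to integers, $\al_i=i$ for $i\leq k$, and
\eqref{q1} is required only for $\gam=1$. In that case all $q_i$ are extended to
the half line by $q_i(t)=q_i([t])$. In both cases it is convenient to put $q_0=0$
and $\al_i=1$ for $i>k$, and to write
\[
\Xi(t)=\big(\xi(q_1(t)),\dots,\xi(q_\ell(t))\big).
\]

Let $\bar B(x)=\int B(x,y)d\mu^\ell(y)$, where $\mu^\ell$ is the product measure.
Then $B=\bar B+B_1+\dots+B_\ell$ with
\begin{equation}\label{Bi}
B_i(x,y)=\int B(x,y)\prod_{a>i}d\mu(y_a)-\int B(x,y)\prod_{a\geq i}d\mu(y_a).
\end{equation}
The function $B_i$ depends only on $x,y_1,\dots,y_i$, and its $\mu$-integral in
$y_i$ vanishes.

Fix $z\in\bbR^d$ and $T>0$. Let $\bar Z$ solve $d\bar Z/dt=\bar B(\bar Z)$,
$\bar Z(0)=z$, and let $X^\ve(0)=z$. Put $Z^\ve(t)=X^\ve(t/\ve)$ in the case
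\eqref{cont} and $Z^\ve(t)=X^\ve([t/\ve])$ in the case \eqref{disc}. For
$t\in[0,T]$ we study $Q^\ve(t)=\ve^{-1/2}(Z^\ve(t)-\bar Z(t))$ and
\begin{gather*}
G^\ve(t)=\ve^{-1/2}\Big(z+\int_0^tB(\bar Z(s),\Xi(s/\ve))ds-\bar Z(t)\Big)
=\sum_{i=1}^\ell G_i^\ve(t),\\
G_i^\ve(t)=\ve^{-1/2}\int_0^tB_i(\bar Z(s),\Xi(s/\ve))ds .
\end{gather*}

Next we describe the limiting covariances. For $i,j\leq k$ let $\mu^{ij}_w$ be the
following law of $(y,y')\in(\bbR^\wp)^\ell\times(\bbR^\wp)^\ell$. Whenever
$a,b\leq k$ and $\al_a/\al_i=\al_b/\al_j$, the pair $(y_a,y'_b)$ has the law
$\mu_{w\al_a/\al_i}$. Each remaining coordinate has the law $\mu$, and all these
pairs and single coordinates are independent. With $*$ denoting transposition, set
\[
\Gamma_{ij}(u,w)=\int B_i(\bar Z(u/\al_i),y)\,B_j(\bar Z(u/\al_j),y')^*\,
d\mu^{ij}_w(y,y').
\]
In continuous and in discrete time, respectively, define
\[
D_{ij}(u)=\frac1{\al_i\al_j}\int_{-\infty}^\infty\Gamma_{ij}(u,w)dw,\qquad
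D_{ij}(u)=\frac{\gcd(i,j)}{ij}\sum_{w\in\gcd(i,j)\bbZ}\Gamma_{ij}(u,w).
\]
If $\max(i,j)>k$ we put $D_{ij}=0$, except that in discrete time
\[
D_{ii}(u)=\int B_i(\bar Z(u),y)B_i(\bar Z(u),y)^*d\mu^\ell(y),\qquad i>k.
\]
Note that $D_{ji}=D_{ij}^*$.

\begin{theorem}\label{main}
Let Assumption \ref{ass} and conditions \eqref{B}--\eqref{q2} hold, in either
continuous or discrete time. As $\ve\to0$, the process $(G_1^\ve,\dots,G_\ell^\ve)$
converges weakly in $C[0,T]$ to a centered Gaussian process
$(G_1^0,\dots,G_\ell^0)$ with
\begin{equation}\label{cov}
EG_i^0(s)G_j^0(t)^*=\int_0^{\min(\al_is,\,\al_jt)}D_{ij}(u)du.
\end{equation}
In particular, $G^\ve$ converges weakly to $G^0=\sum_iG_i^0$. Moreover, $Q^\ve$
converges weakly (in the Skorokhod space if time is discrete) to the Gaussian
process $Q^0$ determined by
\begin{equation}\label{lin}
Q^0(t)=G^0(t)+\int_0^t\nabla\bar B(\bar Z(s))Q^0(s)ds.
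\end{equation}
\end{theorem}

This is Theorem 2.2 of \cite{Ki2}, together with the joint convergence of the
components. Let us compare the two formulations.

\begin{remark}\label{remass}
Assumption 2.1 of \cite{Ki2} has further parameters $q\geq1$ and $m,\del,\theta>0$.
They satisfy, in particular, $\frac1p+\frac2m+\frac\del q\leq\frac12$, $\del<\ka$
and $\frac\vr p<\theta<\ka$. It requires $\eta_s(n)\to0$ and the summability of
$n(\eta^{1-\vr/(p\theta)}(n)+\zeta_q^\del(n))$, where $\zeta_q\geq\zeta$ is the
$L^q$ version of $\zeta$. These conditions imply $p\geq2$, $p\ka>\vr$, $m\geq4$
and \eqref{sum}.

The moment condition is written there as $E|\xi(0)|^m<\infty$. What is used, in
(3.8)--(3.11) of \cite{Ki2}, is $\sup_tE|\xi(t)|^m<\infty$, and the corresponding
condition in \cite{KV} is $\int|y|^md\mu<\infty$. Each of these two readings
implies our moment condition (the first by Fatou's lemma, since $\xi(t)$ converges
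in law to $\mu$). So does the literal one if $\xi(0)$ has the law $\mu$ under $Pr$.
Under the literal condition alone the theorem is false; see Section \ref{sec7}.
\end{remark}

\begin{remark}\label{remcov}
In \cite{Ki2} the covariance of $G^0$ is given as $\int_0^{\min(s,t)}A(u)du$. For
$s=t$ our formula has this form, with $A(u)=\sum_{i,j}\al_{ij}D_{ij}(\al_{ij}u)$ and
$\al_{ij}=\min(\al_i,\al_j)$. If that form held for all $s,t$, the increments of
$G^0$ would be independent, and \cite{Ki2} itself points out that they need not be.
The correct expression is the sum of \eqref{cov} over $i$ and $j$.
\end{remark}

\section{Mixing estimates}\label{sec3}

We write $N=1/\ve\geq1$, and limits are taken along an arbitrary sequence
$N\to\infty$. A \emph{rate} is a bounded nonincreasing function
$\rho:\bbR\to[0,\infty)$ with $\int_0^\infty r\rho(r)dr<\infty$. For a rate,
$\rho(r)=O(r^{-2})$ as $r\to\infty$, and $C\rho(cr-C)$ is again a rate. Positive
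constants $c,C$ and rates $\rho$ may change from line to line, but they never
depend on $N$ or on time variables. We use freely that
$\|X-E(X|\cG)\|_1\leq2\|X-X'\|_1$ for every $\cG$-measurable $X'$.

For all $i$ and $t\geq s\geq0$,
\begin{equation}\label{growth}
q_i(t)-q_i(s)\geq c(t-s)-C\quad\mbox{and}\quad q_i(t)-q_{i-1}(t)\geq ct-C.
\end{equation}
This is clear for $i\leq k$. For $i>k$ the first inequality follows from \eqref{q1}
with $\gam=1$. The second follows from the first, since $q_{i-1}(t)\leq q_i(t/2)$
for large $t$. Next, if $s/N\to x>0$ and $t/N\to y>0$, then \eqref{q2} and
\eqref{growth} give
\begin{equation}\label{sep}
|q_a(s)-q_b(t)|\to\infty\ \mbox{ unless }\al_ax=\al_by
\mbox{ and either }a,b\leq k\mbox{ or }a=b.
\end{equation}
In particular, the $\ell$ times occurring in $\Xi(s)$ move away from each other.

Put $V_i(s)=B_i(\bar Z(s/N),\Xi(s))$, so that
$G_i^\ve(t)=N^{-1/2}\int_0^{tN}V_i(s)ds$.

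\begin{lemma}\label{mix}
There is a rate $\rho$ such that for all $i$ and all $s,t\geq0$,
\begin{align}
\|V_i(s)-E(V_i(s)|\cF_t)\|_1&\leq\rho(t-q_i(s)),\label{mix1}\\
\|E(V_i(s)|\cF_t)\|_1&\leq\rho\big(\min(q_i(s)-t,\,s)\big).\label{mix2}
\end{align}
\end{lemma}

\begin{proof}
Let $e(n)=\eta^{1-\vr/(p\ka)}(n)+\zeta^\ka(n)$. By \eqref{sum}, the minimum of $1$
and of all $e(n)$ with $0\leq n\leq r$ is a rate as a function of $r$. Both left
hand sides are bounded. So, by \eqref{growth}, it suffices to estimate the first
one by $Ce(n)$ when $n\leq t-q_i(s)$, and the second one by $Ce(n)$ when
\[
2n\leq\min\big(q_i(s)-t,\ q_i(s)-q_{i-1}(s),\ q_1(s)\big)
\quad\mbox{and}\quad\eta(n)\leq1.
\]
For the first estimate, replace each $\xi(q_a(s))$, $a\leq i$, by its conditional
expectation given $\cF_t$. This changes $V_i(s)$ by at most $C\zeta^\ka(n)$ in
$L^1$.

For the second, let $\cG=\cF_{q_i(s)-n}\supset\cF_t$ and
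$\Psi=(\xi(q_1(s)),\dots,\xi(q_{i-1}(s)))$. Let $\nu$ be a regular conditional
distribution of $\xi(q_i(s))$ given $\cG$, and put
\[
h(\psi)=\int B_i(\bar Z(s/N),\psi,y)\,d\nu(y),\qquad\psi\in\bbR^{(i-1)\wp}.
\]
This random function satisfies $|h|_\ka\leq C$. Since $B_i$ has zero mean in its
last variable, $\|h(\psi)\|_p\leq C\eta(n)$ for each $\psi$. Replacing $\Psi$ by
$E(\Psi|\cG)$, conditioning, and then replacing it back, we get
\[
\|E(V_i(s)|\cG)\|_1\leq E|h(\Psi)|+C\zeta^\ka(n).
\]
It remains to show that $E|h(\Psi)|\leq C\del^{1-\vr/(p\ka)}$ for every
$\del\in(0,1]$ with $\del\geq\eta(n)$. For $i=1$ this is clear, so let $i>1$.

Let $M$ be the $L^p(d\psi)$-norm of $h(\psi)/(1+|\psi|)$. Since $p>\vr$, we have
$\|M\|_p\leq C\del$. Compare $h(\psi)$ with the average of $h$ over the ball of
radius $\del^{1/\ka}$ about $\psi$, and apply H\"older's inequality to that
average. This gives, for all $\psi$,
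\begin{equation}\label{sob}
|h(\psi)|\leq C\del+C\del^{-\vr/(p\ka)}(1+|\psi|)M.
\end{equation}
Now let $R=\del^{-1/2}$ and $g(y)=\min(|y|,R)^2/R^2$, so that $|g|_\ka\leq C$. As
$q_a(s)\geq n$, the definition of $\eta(n)$ gives
\[
E\min(|\xi(q_a(s))|,R)^2\leq\int|y|^2d\mu+CR^2\del\leq C.
\]
Hence $E\min(|\Psi|,R)^2\leq C$ and $Pr(|\Psi|>R)\leq C\del$. Use \eqref{sob} and
the Cauchy--Schwarz inequality on $\{|\Psi|\leq R\}$, and the boundedness of $h$ on
the complement. The result is
$E|h(\Psi)|\leq C\del+C\del^{-\vr/(p\ka)}\|M\|_2\leq C\del^{1-\vr/(p\ka)}$.
\end{proof}

The only other consequence of mixing that we need is qualitative.

\begin{lemma}\label{ind}
Let times $t_1,\dots,t_r$, depending on $N$, tend to infinity. Suppose that they
are divided into single times and pairs $(t,t+w)$ with constant $w$, and that the
distances between different groups tend to infinity. Then
$(\xi(t_1),\dots,\xi(t_r))$ converges in law. In the limit the groups are
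independent, a single time has the law $\mu$, and a pair has the law $\mu_w$.
\end{lemma}

\begin{proof}
Passing to subsequences, we may fix the order of the groups. Write a value of the
joint characteristic function as $E(Wg)$. Here $g$ is the exponential factor of the
last group, which occupies the times $t$ and $t+w$ with $w\geq0$ ($w=0$ for a
single time), and $W$ is the product of the other factors. Choose integers
$n\to\infty$ such that $t-2n$ is nonnegative and exceeds all times in $W$. Then $W$
is within $C\zeta(n)$, in $L^1$, of an $\cF_{t-n}$-measurable variable of modulus
one. Therefore
\[
|E(Wg)-EW\cdot E_Pg|\leq C(\zeta(n)+\eta_w(n))\to0,
\]
and induction on the number of groups finishes the proof.
\end{proof}

\section{A limit theorem for bounded mixingales}\label{sec4}

We begin with an averaging lemma which will be used twice.

\begin{lemma}\label{av}
Let $R_N(x)$ and $H_N(x)$, $0\leq x\leq L$, be measurable processes. Suppose that
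$R_N$ is real, $|R_N|\leq C$ and $\Cov(R_N(x),R_N(y))\to0$ for almost all $(x,y)$.
Suppose also that $\|H_N(0)\|_2\leq C$ and $\|H_N(x)-H_N(y)\|_2\leq C|x-y|^{1/2}$.
Then
\[
E\sup_{t\leq L}\Big|\int_0^t\big(R_N(x)-ER_N(x)\big)H_N(x)dx\Big|\to0.
\]
\end{lemma}

\begin{proof}
Divide $[0,L]$ into $n$ equal intervals $I$, and on each of them replace $H_N$ by
its value $H_{N,I}$ at the left end. The expected error is at most $Cn^{-1/2}$. The
interval containing $t$ then contributes at most $Cn^{-1}\max_I|H_{N,I}|$, whose
expectation is at most $Cn^{-1/2}$. The complete intervals contribute, in
expectation, at most $C\sum_I\|\int_I(R_N-ER_N)dx\|_2$. For fixed $n$ this tends to
zero by bounded convergence. Finally let $n\to\infty$.
\end{proof}

Call a real measurable process $U(u)$, $u\geq0$, a \emph{mixingale with rate
$\rho$} if $|U|\leq\rho(0)$ and, for some filtration $\cG_u$ and all $u\geq v\geq0$,
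\[
\|E(U(u)|\cG_v)\|_1+\|U(v)-E(U(v)|\cG_u)\|_1\leq\rho(u-v).
\]
As before, $S(t)=\int_0^tU(u)du$.

\begin{lemma}\label{cor}
For every rate $\rho$ there are $\be\in L^1[0,\infty)$ and $C$ with the following
properties. If $U$ is a mixingale with rate $\rho$, $g:\bbR\to\mathbb C$ has
Lipschitz constant at most $1$, and $v,w\geq0$, then
\begin{gather}
\big|E\big(U(v+w)U(v)g(S(v))\big)\big|\leq\be(w)\big(1+\|g(S(v))\|_3\big),
\label{dom}\\
\|S(v+w)-S(v)\|_3\leq C\sqrt w.\label{mom}
\end{gather}
\end{lemma}

\begin{proof}
Write $X=U(v+w)$, $Y=U(v)$ and $S=S(v)$, and let a prime denote conditional
expectation given $\cG_{v+w/2}$. Since $X-X'$ is orthogonal to $Y'g(S')$,
\[
E\big(XYg(S)\big)=E\big((X(Y-Y')+X'Y')g(S)\big)
+E\big((X-X')Y'(g(S)-g(S'))\big).
\]
The variable $X(Y-Y')+X'Y'$ is bounded and has $L^1$-norm at most $C\rho(w/2)$. So
its $L^{3/2}$-norm is at most $C\rho^{2/3}(w/2)$. The last expectation is at most
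$C\|S-S'\|_1\leq C\int_{w/2}^\infty\rho(r)dr$ in absolute value. By H\"older's
inequality, \eqref{dom} holds with
\[
\be(w)=C\rho^{2/3}(w/2)+C\int_{w/2}^\infty\rho(r)dr.
\]
This function is integrable because $\rho(r)=O(r^{-2})$ and
$\int_0^\infty r\rho(r)dr<\infty$.

Now let $M=\sup_{v\leq t}\|S(v)\|_3$, so that $M\leq Ct$. Identity \eqref{id} with
$f(y)=|y|^3$, together with \eqref{dom} for $g(y)=|y|$, gives $M^3\leq Ct(1+M)$.
The first bound if $M\leq1$, and the second if $M\geq1$, show that $M^2\leq Ct$.
Applying this to the mixingale $U(v+\cdot)$ we obtain \eqref{mom}.
\end{proof}

\begin{proposition}\label{clt}
Let $U=U_N$ be mixingales with a common rate which vanish for $u\geq LN$, and put
$R_{N,w}(x)=U(xN)U(xN+w)$. Suppose that for every $w>0$,
\begin{equation}\label{dec}
\Cov(R_{N,w}(x),R_{N,w}(y))\to0\quad\mbox{for almost all }(x,y)\in[0,L]^2.
\end{equation}
Then $\Sigma_N=N^{-1/2}S(LN)$ satisfies
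$Ee^{\ii\Sigma_N}-\exp(-\frac12E\Sigma_N^2)\to0$.
\end{proposition}

\begin{proof}
Let $H_N(x)=\exp(\ii N^{-1/2}S(xN))$ and $\phi_N=EH_N$. Apply \eqref{id} with
$f(y)=\exp(\ii N^{-1/2}y)$ and substitute $v=xN$. For $t\leq L$ this gives
\[
\phi_N(t)=1+\ii N^{-1/2}ES(tN)
-\int_0^\infty dw\int_0^{(t-w/N)^+}E\big(R_{N,w}(x)H_N(x)\big)dx.
\]
Here $|ES(tN)|\leq\int_0^\infty\rho(r)dr$. By \eqref{dom}, both
$|E(R_{N,w}H_N)|$ and $|ER_{N,w}|$ are at most $2\be(w)$. By \eqref{mom} and
\eqref{dec}, Lemma \ref{av} applies for each fixed $w$, and it shows that the inner
integral equals $\int_0^tER_{N,w}(x)\,\phi_N(x)dx+o(1)$. Dominated convergence in
$w$ yields
\[
\phi_N(t)=1-\int_0^tc_N(x)\phi_N(x)dx+\del_N(t),\qquad
c_N(x)=\int_0^\infty ER_{N,w}(x)dw,
\]
where $|c_N|\leq C$, $|\del_N|\leq C$ and $\del_N(t)\to0$ for each $t$. Without the
term $\del_N$ the solution would be $\exp(-\int_0^tc_N)$. Hence Gronwall's
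inequality gives $\phi_N(L)-\exp(-\int_0^Lc_N)\to0$. It remains to note that
$\int_0^Lc_N=\frac12E\Sigma_N^2$.
\end{proof}

\section{Limiting covariances and convergence of $G^\ve$}\label{sec5}

By Lemma \ref{mix} and \eqref{growth}, each coordinate of $V_i$ is a mixingale for
the filtration $\cG_s=\cF_{q_i(s)}$, with a rate independent of $N$. So \eqref{mom}
gives
\begin{equation}\label{tight}
E|G_i^\ve(t)-G_i^\ve(s)|^3\leq C|t-s|^{3/2}.
\end{equation}
By Kolmogorov's criterion (\cite{Bi}, Theorem 12.3), a family of continuous
processes which start at zero and satisfy such a bound is tight in $C[0,T]$.

To identify the limit, fix $\gam\in(0,T)$ and $\bbR^d$-valued step functions
$\la_1,\dots,\la_\ell$ vanishing outside $[\gam,T)$. Constants and rates may now
depend on these. Put $v_i(s)=\langle\la_i(s/N),V_i(s)\rangle$ and
\[
\Sigma_N=\sum_i\int\langle\la_i,dG_i^\ve\rangle=N^{-1/2}\sum_i\int v_i(s)ds.
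\]
We will show that $Ee^{\ii\Sigma_N}\to e^{-\sig^2/2}$, where
\begin{equation}\label{sigma}
\sig^2=\sum_{i,j}\int_0^\infty\big\langle\la_i(u/\al_i),\,
D_{ij}(u)\la_j(u/\al_j)\big\rangle du,
\end{equation}
and that the $D_{ij}$ are bounded. This suffices. Indeed, any weak limit point
$(G_i^0)$ is continuous and starts at zero. Letting $\gam\to0$, we conclude that
$\sum_i\int\langle\la_i,dG_i^0\rangle$ is centered Gaussian with variance
\eqref{sigma} for all step functions $\la_i$ on $[0,T]$. By polarization, this is
the first assertion of Theorem \ref{main}.

\subsection*{The variance}
We have $E\Sigma_N^2=\sum_{i,j}I_{ij}$ with
$I_{ij}=N^{-1}\iint Ev_i(s)v_j(t)\,ds\,dt$. Conditioning at the time midway between
$q_i(s)$ and $q_j(t)$, we get from Lemma \ref{mix} that
\begin{equation}\label{covb}
|EV_i(s)V_j(t)^*|\leq\rho\big(\min(|q_i(s)-q_j(t)|,\,s,\,t)\big).
\end{equation}
Only $s,t\in[\gam N,TN]$ contribute to $I_{ij}$. If $i>\max(j,k)$, then
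$q_j(t)\leq q_i(\gam N/2)$ for large $N$ by \eqref{q2}. So \eqref{growth} and
\eqref{covb} give $|I_{ij}|\leq CN\rho(cN)\to0$, and the same holds for $I_{ji}$.

In the remaining cases either $i,j\leq k$ or $i=j>k$. Put $w=\al_jt-\al_is$. Since
$|w|\leq CN$ in the relevant range, \eqref{covb} shows that
$|Ev_i(s)v_j(t)|\leq\rho(c|w|)$. In continuous time,
\[
I_{ij}=\frac1{\al_i\al_j}\int_{-\infty}^\infty dw\int_0^{\al_iT}
E\,v_i\Big(\frac{uN}{\al_i}\Big)v_j\Big(\frac{uN+w}{\al_j}\Big)du ,
\]
where $v_j=0$ on the negative half line. Let $i,j\leq k$ and fix $u>0$ and $w$. By
\eqref{sep} and Lemma \ref{ind}, the law of
$(\Xi(uN/\al_i),\Xi((uN+w)/\al_j))$ tends to $\mu_w^{ij}$. Passing to the limit in
\eqref{covb} gives $|\Gamma_{ij}(u,w)|\leq\rho(|w|)$, so $D_{ij}$ is well defined
and bounded. For all but finitely many $u$ the integrand tends to
$\langle\la_i(u/\al_i),\Gamma_{ij}(u,w)\la_j(u/\al_j)\rangle$. If instead $i=j>k$
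and $w\ne0$, the integrand tends to zero by \eqref{q1} and \eqref{covb}.

In discrete time, $NI_{ij}$ is the sum over integers $n,n'$ of the terms
$E\big(\int_n^{n+1}v_i\int_{n'}^{n'+1}v_j\big)$. Let $g=\gcd(\al_i,\al_j)$. Pairs
with $\al_jn'-\al_in=w$ exist only for $w\in g\bbZ$, and then $\al_in$ runs through
an arithmetic progression with difference $\al_i\al_j/g$. Hence
\[
I_{ij}=\frac g{\al_i\al_j}\sum_{w\in g\bbZ}\int
E\Big(\int_n^{n+1}v_i\int_{n'}^{n'+1}v_j\Big)du,
\]
where $\al_in$ is the last member of the progression not exceeding $uN$. The bounds
and limits are as before, with one addition. For $i=j>k$ and $w=0$ the integrand
tends to $\langle\la_i(u),D_{ii}(u)\la_i(u)\rangle$, by Lemma \ref{ind}. In both
cases dominated convergence gives $E\Sigma_N^2\to\sig^2$.

\subsection*{Normality}
We arrange all terms of $\Sigma_N$ into one process $U$, in the order of the times
$q_i(s)$. On the interval $J_k=[0,\al_kTN)$ put
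\[
U(u)=\sum_{i\leq k}\al_i^{-1}v_i(u/\al_i),\qquad\tau(u)=u.
\]
Follow $J_k$ by consecutive intervals $J_{k+1},\dots,J_\ell$ of length $(T-\gam)N$.
As $u$ runs through $J_i$, let $s$ run through $[\gam N,TN)$ with unit speed, and
put
\[
U(u)=v_i(s),\qquad\tau(u)=q_i(s).
\]
The intervals fill $[0,LN)$ with $L=\al_kT+(\ell-k)(T-\gam)$. Let
$\cG_u=\cF_{\tau(u)}$ there, and let $U(u)=0$ and $\cG_u=\cF$ for $u\geq LN$. Then
$\Sigma_N=N^{-1/2}\int_0^{LN}U(u)du$.

For large $N$, \eqref{q2} shows that $\tau$ jumps upward between consecutive
intervals. So $\tau$ is nondecreasing and, by \eqref{growth},
$\tau(u)-\tau(v)\geq c(u-v)-C$ for $v\leq u<LN$. Each nonzero term $v_i(s)$ of
$U(u)$ has $|q_i(s)-\tau(u)|\leq k$ and $s\geq\gam N\geq\gam(u-v)/L$. By Lemma
\ref{mix}, $U$ is therefore a mixingale with a rate independent of $N$.

It remains to check \eqref{dec}. Fix $w>0$, and let $x$ and $y$ be interior points
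of the intervals $N^{-1}J_i$. For large $N$, $R_{N,w}(x)$ is a fixed linear
combination of products $v_i(s)v_j(t)$ with $\al_jt-\al_is=w$. The limits of $s/N$
and $t/N$ are positive, and on each interval they are nonconstant affine functions
of $x$. Let $v_{i'}(s')v_{j'}(t')$ be one of the corresponding products for $y$. If
$(x,y)$ avoids finitely many lines, then by \eqref{sep} all times in
$(\Xi(s),\Xi(t))$ move away from all times in $(\Xi(s'),\Xi(t'))$.

Along a subsequence, each difference $q_b(t)-q_a(s)$ is constant or tends to
$\pm\infty$. In discrete time this holds because it is an integer. In continuous
time only the exceptions in \eqref{sep} need attention: the difference then equals
$w\al_a/\al_i$ if $a,b\leq k$, and tends to infinity by \eqref{q1} if $a=b>k$. The
same applies to $s',t'$. As the times within a single $\Xi$ move apart, all $4\ell$
times split into groups as in Lemma \ref{ind}. Thus $(\Xi(s),\Xi(t))$ and
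$(\Xi(s'),\Xi(t'))$ converge jointly in law to independent vectors. The $B_i$ are
bounded and uniformly continuous, and the values of $\la_i$ and $\bar Z$ involved
converge along a further subsequence. So the covariance of the two products tends
to zero. Since every sequence has such a subsequence, \eqref{dec} follows.

Proposition \ref{clt} now gives $Ee^{\ii\Sigma_N}\to e^{-\sig^2/2}$, as required.

\section{Gaussian approximation of the slow motion}\label{sec6}

For $G\in C[0,T]$ let $\Lambda G$ be the solution of \eqref{lin} with $G$ in place
of $G^0$. By Gronwall's inequality, $\Lambda$ is a bounded linear operator on
$C[0,T]$. Hence $H^\ve=\Lambda G^\ve$ converges weakly to the Gaussian process
$Q^0=\Lambda G^0$, and it suffices to prove that
$E\sup_{t\leq T}|Q^\ve(t)-H^\ve(t)|\to0$. From \eqref{tight} and Gronwall's
inequality we also get $\|H^\ve(t)-H^\ve(s)\|_2\leq C|t-s|^{1/2}$, while
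$H^\ve(0)=0$.

Put $A_N(s)=\nabla_xB(\bar Z(s),\Xi(sN))$. By \eqref{B}, $\nabla_xB(x,\cdot)$ is a
uniform limit of difference quotients, so it is bounded and continuous. By
\eqref{sep} and Lemma \ref{ind}, the law of $(\Xi(sN),\Xi(tN))$ tends to
$\mu^{2\ell}$ for almost all $(s,t)$. Thus $EA_N(s)\to\nabla\bar B(\bar Z(s))$
boundedly for almost all $s$, and Lemma \ref{av} applies to the entries of $A_N$.
Consequently $E\Delta_N\to0$, where
\[
\Delta_N=\sup_{t\leq T}\Big|\int_0^t\big(A_N(s)-\nabla\bar B(\bar Z(s))\big)
H^\ve(s)ds\Big|.
\]
By the definitions of $G^\ve$ and $H^\ve$, the process
$\tilde Z=\bar Z+\sqrt\ve H^\ve$ satisfies
\[
\tilde Z(t)=z+\int_0^t\big(B(\bar Z(s),\Xi(sN))
+\sqrt\ve\,\nabla\bar B(\bar Z(s))H^\ve(s)\big)ds.
\]
Taylor's formula then gives
\[
\Big|\tilde Z(t)-z-\int_0^tB(\tilde Z(s),\Xi(sN))ds\Big|
\leq\sqrt\ve\,\Delta_N+C\ve\int_0^T|H^\ve(s)|^2ds.
\]
With $Z^\ve$ in place of $\tilde Z$, the left hand side vanishes in continuous time
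and is at most $K\ve$ in discrete time. Since $B$ is Lipschitz in $x$, Gronwall's
inequality yields
\[
\sup_{t\leq T}|Q^\ve(t)-H^\ve(t)|=\ve^{-1/2}\sup_{t\leq T}|Z^\ve(t)-\tilde Z(t)|
\leq C\Delta_N+C\sqrt\ve\Big(1+\int_0^T|H^\ve(s)|^2ds\Big).
\]
The expectation of the right hand side tends to zero, and Theorem \ref{main} is
proved. \qed

\section{Concluding remarks: the two corrections}\label{sec7}

The following examples justify Remarks \ref{remass} and \ref{remcov}; they play no
part in the proof. In both, time is discrete, $d=\wp=\ka=1$, $k=2$, $\ell=3$,
$q_3(n)=3n^2$, and $B=B(y_1,y_2)$ depends neither on $x$ nor on $y_3$.

\subsection*{The covariance}
Let the $\xi(n)$ be independent symmetric signs, and let $B=y_1+y_2$ on
$[-1,1]^2$. Counting the common indices gives
\[
EG^0(s)G^0(t)=2\min(s,t)+\tfrac12\min(s,2t)+\tfrac12\min(2s,t),
\]
in agreement with \eqref{cov}. This equals $3$ at $(1,1)$ and $7/2$ at $(1,2)$, so
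it is not a function of $\min(s,t)$.

\subsection*{The moment condition}
Take disjoint sets $I_1,I_2,\dots$ of positive integers with $|I_j|=2^{2^j}$. Let
$h(a,b)$ be a Hadamard matrix (entries $\pm1$, orthogonal rows) on each
$I_j\times I_j$, and zero elsewhere. Let $a_0,a_1,\dots$ be independent, each lying
in $I_j$ with probability $2^{-j}$ and uniformly distributed there. Let
$\sig_0,\sig_1,\dots$ be symmetric signs, independent of each other and of the
$a_n$. For $n\geq1$ put $j(n)=1+[\frac18\log_2n]$ and
$\Omega_n=\{a_n,a_{2n}\in I_{j(n)}\}$. Then
\[
Pr(\Omega_n)\geq\tfrac14n^{-1/4}\quad\mbox{and}\quad|I_{j(n)}|\geq2^{n^{1/8}}.
\]
Set $\tilde\xi(n)=\sig_na_n$, except that $\tilde\xi(2n)=h(a_n,a_{2n})a_{2n}$ on
$\Omega_n$. Set $\xi(n)=\tilde\xi(n)$ if $a_n\in I_1\cup\dots\cup I_n$, and
$\xi(n)=0$ otherwise. On the sequence space with its natural filtration, let $Pr$
be the law of $\xi$ and $P$ the law of $(\sig_na_n)$. Every $\xi(n)$ is bounded,
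$\xi(0)=0$, and $\zeta_q=0$.

Let $|g|\leq1$ and $I=I_{j(n)}$. Given all $a_r,\sig_r$ with $r<2n$, the
conditional expectation of $g(\tilde\xi(2n))$ differs from $\int g\,d\mu$ by
\[
\mathbf 1_{\{a_n\in I\}}\,\frac{2^{-j(n)}}{|I|}\sum_{b\in I}h(a_n,b)\,
\frac{g(b)-g(-b)}2 .
\]
This is bounded by $1$, and by orthogonality its second moment is at most
$|I|^{-1}$. At odd times there is no difference, and
$Pr(\xi(n)\ne\tilde\xi(n))=2^{-n}$. So for every finite $p$ the coefficient
$\eta(n)$ decays faster than any power of $n$. Also $\eta_s(n)\to0$, because
$Pr(\xi(n)\neq\sig_na_n)\to0$. Thus Assumption 2.1 of \cite{Ki2} holds literally,
for instance with $p=8$, $m=16$, $q=2$ and $\del=\theta=\frac12$.

Now let $B$ be a bounded Lipschitz function equal to
$\mathrm{sign}(y_2)h(|y_1|,|y_2|)$ on $\bbZ^2$. Then $\bar B=0$, as $\mu$ is
symmetric. For $n\geq1$ the variable $B(\xi(n),\xi(2n))$ is a function of
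$a_n,a_{2n},\sig_{2n}$ with mean $Pr(\Omega_n)$, and it is correlated with at most
two other such variables. So $G^\ve(1)$ has bounded variance, while its mean is at
least $c\,\ve^{-1/4}$ for small $\ve$. Hence $G^\ve(1)$ has no weak limit.

\begin{thebibliography}{MPU}

\bibitem[An]{An} D.W.K. Andrews, \emph{Laws of large numbers for dependent
non-identically distributed random variables}, Econometric Theory 4 (1988),
458--467.

\bibitem[Bi]{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, Wiley,
New York, 1968.

\bibitem[DD]{DD} J. Dedecker and P. Doukhan, \emph{A new covariance inequality and
applications}, Stochastic Process. Appl. 106 (2003), 63--80.

\bibitem[DR]{DR} J. Dedecker and E. Rio, \emph{On the functional central limit
theorem for stationary processes}, Ann. Inst. H. Poincar\'e Probab. Statist. 36
(2000), 1--34.

\bibitem[Fu]{Fu} H. Furstenberg, \emph{Nonconventional ergodic averages}, Proc.
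Symp. Pure Math. 50 (1990), 43--56.

\bibitem[Ha1]{Ha1} Y. Hafouta, \emph{Stein's method for nonconventional sums},
arXiv:1704.01094.

\bibitem[Ha2]{Ha2} Y. Hafouta, \emph{A functional CLT for nonconventional
polynomial arrays}, arXiv:1907.03303.

\bibitem[Kh]{Kh} R.Z. Khasminskii, \emph{On stochastic processes defined by
differential equations with a small parameter}, Theory Probab. Appl. 11 (1966),
211--228.

\bibitem[Ki1]{Ki1} Yu. Kifer, \emph{Nonconventional limit theorems}, Probab. Theory
Related Fields 148 (2010), 71--106.

\bibitem[Ki2]{Ki2} Yu. Kifer, \emph{Nonconventional limit theorems in averaging},
arXiv:1109.0373; Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 236--255.

\bibitem[KV]{KV} Yu. Kifer and S.R.S. Varadhan, \emph{Nonconventional limit
theorems in discrete and continuous time via martingales}, Ann. Probab. 42 (2014),
649--688.

\bibitem[ML]{ML} D.L. McLeish, \emph{On the invariance principle for nonstationary
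mixingales}, Ann. Probab. 5 (1977), 616--621.

\bibitem[MPU]{MPU} F. Merlev\`ede, M. Peligrad and S. Utev, \emph{Functional CLT
for martingale-like nonstationary dependent structures}, arXiv:1803.11106.

\bibitem[Ri]{Ri} E. Rio, \emph{Th\'eorie asymptotique des processus al\'eatoires
faiblement d\'ependants}, Springer, Berlin, 2000.

\end{thebibliography}
\end{document}
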